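\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\numberwithin{equation}{section}
\setlist{itemsep=2pt,topsep=3pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}\newcommand{\cZ}{\mathcal Z}
\newcommand{\fL}{\mathfrak L}\newcommand{\bZ}{\mathbb Z}
\newcommand{\One}{\mathbf 1}\newcommand{\id}{\mathrm{id}}
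\newcommand{\loc}{\mathrm{loc}}\newcommand{\rev}{\mathrm{rev}}
\newcommand{\Vect}{\mathrm{Vec}}\newcommand{\sVect}{\mathrm{sVec}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Fun}{Fun}\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\FPdim}{FPdim}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\Aut}{Aut}

\title{Classification of anyon condensations compatible with\\ an arbitrary generalized gauging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the anyon condensations that are compatible, in the sense of Wang, with an arbitrary separable gauging operation on a unitary topological order in two spatial dimensions. The unit of the operation need be neither transparent nor simple. Each operation determines a braided fusion category $\cN$ with an action of a virtually free group $\Gamma$, which may be infinite, and the compatible condensations are the $\Gamma$-equivariant condensable algebras in $\cN$. The resulting selection rule is exact: a condensate occurs in a compatible datum if and only if it centralizes the smallest fusion subcategories that are closed under tunneling through the gauging wall. We find the least topological order that compatible condensation can leave, prove that it is unique, and determine the numbers of final vacua with which it is attained. This gives, for every operation, a necessary and sufficient condition for the existence of a complete Higgs condensation. The known criterion is recovered for a transparent unit, and we show that it fails in general in three independent ways.
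\end{abstract}

\section{Introduction}\label{sec:intro}

A topological order in $(2+1)$ dimensions can be changed by condensing bosonic anyons \cite{BS,Kong} or by gauging a symmetry \cite{BBCW}. To do both, one must carry the condensate through the gauging. This restricts the condensate and also requires a choice. For a finite symmetry group, Bischoff, Jones, Lu, and Penneys identified the choice as an equivariant algebra structure and proved that the two steps then commute \cite{BJLP}.

A generalized gauging is given by a separable algebra $K$ of surface defects. It may gauge a non-invertible symmetry, condense anyons, or combine the two. Phases enriched by such symmetries have been described by Hopf monads \cite{Bottini} and by string nets \cite{Eck}. The operation also produces a gapped wall, and the passage of anyons through gapped walls has been studied with tunneling matrices \cite{LWW,Kawahigashi}, tunneling operators \cite{HBJP}, and parton sectors \cite{BGMS}.

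Wang \cite{Wang} defined what it means for a condensate $B$ in the parent category $\cC$ to be compatible with $K$. For operations with a simple unit, that paper constructs a transported condensate $L$ in the gauged phase $\cZ$ and a commuting square of walls. It also gives a test for \emph{complete Higgs behavior}, in which the final phase is a single trivial vacuum. These results start from a given compatible datum. The two general results that say which data exist, a classification and an existence criterion \cite[Proposition~4.4 and Theorem~4.7]{Wang}, assume that the unit of $K$ is transparent. Under that assumption, a complete Higgs condensation exists if and only if
\begin{equation}\label{eq:old}
[\cC]=0\quad\text{and}\quad\langle a_K\rangle\text{ is Tannakian},
\end{equation}
where $[\cC]$ is the Witt class and $a_K\in\cZ$ is the algebra of anyons that can end on the gauging wall. Operations with a non-simple unit are left open in \cite[Sec.~6]{Wang}.

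We remove both assumptions on the unit. Two small examples show that the answer has to change in form. First, let $K$ Higgs a $G$ gauge theory down to a $\bZ_2$ subgroup. For $G=S_3$ and for $G=A_4$ the resulting phase $\cZ$ is the toric code, $a_K=\One$, and \eqref{eq:old} holds. A complete Higgs condensation exists for $S_3$ and does not exist for $A_4$. Second, take the wall between $\bZ_2$ and $\bZ_3$ gauge theory on which all charges of both sides condense. It has infinitely many indecomposable compatible condensations, one for each conjugacy class of finite-index subgroups of $\mathrm{PSL}_2(\bZ)$.

Our input is a unitary modular category $\cC$ and any separable operation $K$. Let $\cE_\cC\subset\cC$ and $\cE_\cZ\subset\cZ$ be the smallest fusion subcategories such that each contains every anyon that tunnels into the other. We prove the following, stated here for a gauged phase with one vacuum.
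\begin{enumerate}
\item Compatible data are the $\Gamma$-equivariant condensable algebras in a braided fusion category $\cN$, where $\Gamma$ is the fundamental group of a finite graph of finite groups (Theorem~\ref{thm:class}). For a simple unit, $\Gamma$ is an amalgamated product $G*_HQ$.
\item A condensable algebra in $\cZ$ is a summand of a transported condensate if and only if it centralizes $\cE_\cZ$, and likewise in $\cC$ (Theorem~\ref{thm:selection}).
\item There is a phase $\cR_\cZ$ to which every final vacuum can be condensed further, and there is a compatible datum whose final vacua all carry $\cR_\cZ$. This phase is trivial if and only if
\begin{equation}\label{eq:new}
[\cC]=0\quad\text{and}\quad\cE_\cZ\text{ is Tannakian}
\end{equation}
(Theorem~\ref{thm:floor}).
\item The possible numbers of final vacua of such data are determined exactly (Theorem~\ref{thm:count}). A complete Higgs condensation exists if and only if \eqref{eq:new} holds together with an orbit condition and an arithmetic condition (Theorem~\ref{thm:higgs}).
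\end{enumerate}
For a transparent unit, $\cE_\cZ=\langle a_K\rangle$ and the last two conditions hold automatically, so \eqref{eq:old} is recovered.

Several ingredients are due to others. The matching description and the square in Section~\ref{sec:compatible} follow the arguments of \cite{Wang}. Lemma~\ref{lem:transmission} is a form of the centralizer-image theorem of Davydov, Nikshych, and Ostrik \cite{DNO}. The braiding on excitations shared by two bulks appears in \cite{BGMS}. For Tannakian categories, the relation between fiber products and amalgamated products is known \cite{DW}. The proof of the selection rule is modelled on M.~Hall's completion theorem for free groups \cite{Hall}, and Lemma~\ref{lem:maximal} is a relative version of the uniqueness of anisotropic Witt representatives \cite{DMNO}.

Section~\ref{sec:setting} fixes the setting, Section~\ref{sec:class} gives the classification, Section~\ref{sec:higgs} treats the final phase, and Section~\ref{sec:examples} contains the examples. The proofs are in Appendices~\ref{app:class} and~\ref{app:higgs}.

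\paragraph{Notation.}
For a fusion subcategory $\cS$ we write $\cS'$ for its centralizer, and $\langle X\rangle$ is the fusion subcategory generated by $X$. The M\"uger center of a braided category is its centralizer in itself. We write $Z(-)$ for the Drinfeld center and $F^R$ for a right adjoint. A tensor functor is dominant if every object of its target is a summand of an object in its image.

\begin{center}\small
\begin{tabular}{@{}llll@{}}
\toprule
 & parent phase & wall $i\in I$ & gauged vacuum $j\in J$\\
\midrule
excitations & $\cC_0=\cC$ & $\cK_i$ & $\cC_j=\cZ_j$\\
tunneling closure & $\cE_0$ & & $\cE_j$\\
transmitted part & $\cT_0=\cE_0'$ & $\cT_i$ & $\cT_j=\cE_j'$\\
finite group & $G_0=G$ & $H_i$ & $G_j=Q_j$\\
condensate & $B$ & $\iota_i(B)$ & $L_j$\\
\bottomrule
\end{tabular}
\end{center}
When $|J|=1$ we drop the index $j$ and write $\cE_\cZ,\cT_\cZ,\cR_\cZ$.

\section{Condensates and operations}\label{sec:setting}

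\subsection{Anyon condensation}

A \emph{condensable algebra} in a braided fusion category is a nonzero commutative separable algebra. It is a direct sum of connected ones, and each summand describes one vacuum. In a unitary category such an algebra has trivial twist and a dagger-Frobenius representative with $mm^\dagger=\id$ \cite{GYZ,CGGH}, which we always use. We need four standard facts.
\begin{enumerate}[label=(C\arabic*)]
\item If $F:\cB\to\cA$ is a central functor to a fusion category, then $D=F^R(\One)$ is connected and condensable, and $F$ is the free-module functor $\cB\to\cB_D$ followed by a full embedding \cite[Lemma~3.5]{DMNO}. In particular, $F$ is fully faithful exactly when $D=\One$.
\item Let $D\in\cB$ be connected and condensable. A free module $X\otimes D$ is local exactly when $X$ centralizes $D$. Condensable algebras in $\cB_D^\loc$ correspond to condensable algebras in $\cB$ containing $D$, with the same local modules. If $\cB$ is modular, so is $\cB_D^\loc$; it has the same Witt class and dimension $\FPdim(\cB)/\FPdim(D)^2$. The algebra is \emph{Lagrangian} if this dimension is $1$, and a Lagrangian algebra exists exactly when $[\cB]=0$ \cite[Secs.~3--5]{DMNO}.
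\item For a finite group $G$, equivariantization $\cN\mapsto\cN^G$ is a $2$-equivalence from braided fusion categories with a $G$-action to braided fusion categories with $\Rep(G)$ embedded in the M\"uger center. Its inverse takes modules over $\Fun(G)$ and commutes with taking centralizers. For any Tannakian $\Rep(G)\subset\cB$, the category $\cB^\loc_{\Fun(G)}$ is the de-equivariantization of $\Rep(G)'$ \cite[Sec.~4.2 and Propositions~4.30, 4.56]{DGNO}.
\item A braided fusion category has finitely many connected condensable algebras up to isomorphism, each with a finite automorphism group. Indeed, each is the internal endomorphism algebra of a simple object in one of the finitely many indecomposable module categories \cite{ENO}, and its automorphisms give pairwise non-isomorphic invertible bimodules.
\end{enumerate}

\subsection{Separable operations and their walls}

Fix a unitary modular category $\cC$. A separable operation $K$ is a separable algebra in the $2$-category $\Sigma\cC$ of surface defects. It is represented by a unitary multifusion category $\cK$ with a unitary braided functor $\cC\to Z(\cK)$ \cite{Decoppet,Wang}.

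Write $\One_\cK=\bigoplus_{i\in I}\One_i$ with $\One_i$ simple, and let $\cK_i=\One_i\otimes\cK\otimes\One_i$ be the corresponding \emph{corner}, a fusion category. Let $J$ index the indecomposable blocks of $\cK$, and let $j(i)$ be the block containing $\One_i$. Central objects have no off-diagonal components, and restriction identifies the center of a block with the center of each of its corners \cite[Theorem~2.5.1]{KZ}. Since $\cC$ is modular, it splits off as a factor \cite{Mueger}:
\begin{equation}\label{eq:center}
Z(\cK_i)\simeq\cC\boxtimes\cZ_{j(i)}^{\rev}.
\end{equation}
The gauged phase $\cZ=\bigoplus_j\cZ_j$ has one vacuum for each block. Each corner is a gapped wall, with tensor functors $\iota_i:\cC\to\cK_i$ and $q_i:\cZ_{j(i)}\to\cK_i$. We write $\iota$ and $q$ for their sums, and $\beta$ and $\gamma$ for the half-braidings of $\cC$ and $\cZ^\rev$.

This information forms a finite connected graph. It has a vertex $0$ carrying $\cC_0=\cC$, a vertex $j$ carrying $\cC_j=\cZ_j$ for each $j\in J$, and an edge $i$ from $0$ to $j(i)$ for each $i\in I$. For an end $v$ of the edge $i$, let $F_{i,v}:\cC_v\to\cK_i$ be the functor $\iota_i$ or $q_i$.

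The operation is \emph{connected} if $|I|=1$. In that case put $d_K=\iota^R(\One)$ and $a_K=q^R(\One)$. Its unit is \emph{transparent} if also $d_K=\One$.

\subsection{Compatible condensations}\label{sec:compatible}

The definition in \cite[Definition~3.1]{Wang} applies verbatim to any unit.

\begin{definition}\label{def:compatible}
A \emph{compatible datum} is a condensable algebra $B\in\cC$ with a unitary half-braiding $\tau_X:\iota(B)\otimes X\to X\otimes\iota(B)$, $X\in\cK$, such that the multiplication and unit of $\iota(B)$ are central morphisms and $\tau_{\iota(c)}\beta_{c,\iota(B)}=\id$ for all $c\in\cC$. Isomorphisms are unitary algebra isomorphisms that intertwine the half-braidings.
\end{definition}

Let $\cP$ be the category of families $(X_v,\xi_i)$, where $X_v\in\cC_v$ and $\xi_i:q_i(X_{j(i)})\to\iota_i(X_0)$ is an isomorphism. Morphisms are families commuting with the $\xi_i$. Tensor product and braiding are taken componentwise; Lemma~\ref{lem:braiding} shows that the braidings match across each wall.

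\begin{proposition}[Matching and the square for any unit]\label{prop:matching}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item The groupoid of compatible data is equivalent to the groupoid of algebras $(B,(L_j),(\xi_i))$ in $\cP$ whose components $B$ and $L_j$ are condensable. No unitarity condition has to be imposed on the $\xi_i$ or on isomorphisms.
\item For a compatible datum, the $\iota(B)$-modules in $\cK$ represent a separable algebra $T\in\Sigma\cC$ with algebra maps $K\to T$ and $\Sigma B\to T$. The two composite walls $X\mapsto(X\otimes K)\otimes_KT$ and $X\mapsto(X\otimes\Sigma B)\otimes_{\Sigma B}T$ are equivalent, and the anyons behind them form $\bigoplus_j(\cZ_j)_{L_j}^\loc$.
\end{enumerate}
\end{proposition}

We call $L=\bigoplus_jL_j$ the transported condensate. Its connected components are the \emph{final vacua}. A datum is of \emph{complete Higgs type} if there is exactly one final vacuum and it is Lagrangian.

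\section{Tunneling and the classification}\label{sec:class}

\subsection{What passes through the wall}

Let $i$ be an edge with ends $v,w$. Simple objects $x\in\cC_v$ and $y\in\cC_w$ \emph{tunnel} into each other through $i$ if
\[
W^i_{xy}:=\dim\Hom_{\cK_i}\bigl(F_{i,v}(x),F_{i,w}(y)\bigr)\neq0 .
\]
A family of fusion subcategories $\cS_v\subset\cC_v$ is \emph{closed} if it contains every simple object that tunnels into one of its simple objects. Intersections of closed families are closed.

\begin{definition}
The \emph{tunneling closure} $(\cE_v)$ of $K$ is the smallest closed family. We put $\cT_v:=\cE_v'$.
\end{definition}

To compute it, start from the vacuum and alternate tunneling with fusion until nothing new appears. Only the matrices $W^i$ and the fusion rules enter. The first step produces the anyons that can end on a wall, such as the summands of $d_K$ and $a_K$. Later steps matter because a transmitted anyon must braid trivially with everything produced so far.

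\begin{lemma}[Transmission]\label{lem:transmission}
Let $i$ be an edge with ends $v,w$, let $\cS\subset\cC_w$ be a fusion subcategory, and let $X\in\cC_v$. Then $F_{i,v}(X)$ lies in the fusion subcategory generated by $F_{i,w}(\cS')$ if and only if $X$ centralizes every simple object that tunnels through $i$ into $\cS$.
\end{lemma}

\begin{proposition}\label{prop:core}
Every object of $\cP$ has $X_v\in\cT_v$ for all $v$. For each edge $i$, the images of the categories $\cT_v$ at its two ends generate the same fusion subcategory $\cT_i\subset\cK_i$. It carries a braiding for which both functors $\cT_v\to\cT_i$ are braided and dominant.
\end{proposition}

\subsection{The group of an operation}

Let $\Rep(G_v)$ and $\Rep(H_i)$ be the maximal Tannakian subcategories of the M\"uger centers of $\cT_v$ and $\cT_i$. Write $G=G_0$ and $Q_j=G_j$. Let $\cN$ be the de-equivariantization of $\cT_0$ by $\Rep(G)$. Its M\"uger center is $\Vect$ or $\sVect$.

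By Lemma~\ref{lem:dominant}, each functor $\cT_v\to\cT_i$ is restriction along an injection $H_i\to G_v$. The graph of $K$ thus becomes a graph of finite groups. Let $\Gamma$ be its fundamental group. It is generated by $G$, the $Q_j$, and elements $t_i$ that conjugate the copy of $H_i$ in $G$ to its copy in $Q_{j(i)}$, with $t_i=1$ on a chosen spanning tree. The vertex groups embed in $\Gamma$, and $\Gamma$ has a free subgroup of finite index \cite[Secs.~I.5 and II.2.6]{Serre}. We regard $H_i$ as a subgroup of $G$. For a connected operation,
\begin{equation}
\Gamma=G*_HQ .
\end{equation}

An equivariant algebra in $\cN$ is called condensable if its underlying algebra is. If $\Lambda\le\Gamma$ has finite index and $u$ is a $\Lambda$-equivariant algebra structure on $\ell$, then $\Ind_\Lambda^\Gamma(\ell,u)$ denotes the induced algebra $\bigoplus_{g\Lambda\in\Gamma/\Lambda}g(\ell)$.

\begin{theorem}[Classification]\label{thm:class}
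For every separable operation, $\Gamma$ acts on $\cN$ by braided autoequivalences, and the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There are braided equivalences $\cT_v\simeq\cN^{G_v}$, $\cT_i\simeq\cN^{H_i}$, and $\cP\simeq\cN^\Gamma$, under which the projections from $\cP$ are the restriction functors.
\item The groupoid of compatible data is equivalent to the groupoid of $\Gamma$-equivariant condensable algebras in $\cN$. Restriction to $G$ gives $B$, and restriction to $Q_j$ gives $L_j$.
\item Every datum is uniquely an orthogonal sum of indecomposable data. Up to isomorphism, these are the algebras $\Ind_\Lambda^\Gamma(\ell,u)$ with $\ell$ connected, one for each $\Gamma$-conjugacy class of triples $(\Lambda,\ell,u)$.
\end{enumerate}
\end{theorem}

The idea is that a dominant braided functor can only condense transparent bosons. Once these have all been condensed, every wall becomes an equivalence, and the remaining data form a local system over the graph of groups.

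For a datum, write its underlying algebra in $\cN$ as $\bigoplus_{x\in X}\ell_x$ with each $\ell_x$ connected. The finite set $X$ carries an action of $\Gamma$, and it controls the four vacuum counts of \cite{Wang}. These are the number $r$ of parent vacua, the number $r_{\mathrm{fin}}$ of final vacua, the dimension $r_{\mathrm{comp}}$ of the space of $f:\One\to B$ with $\iota(f)$ central for $\tau$, and the number of branches $n_i=\dim\Hom(\One_i,\iota_i(B))$.

\begin{corollary}\label{cor:counts}
The vacuum counts are numbers of orbits:
\[
r=|G\backslash X|,\qquad r_{\mathrm{fin}}=\sum_j|Q_j\backslash X|,\qquad r_{\mathrm{comp}}=|\Gamma\backslash X|,\qquad n_i=|H_i\backslash X| .
\]
There are finitely many indecomposable data if and only if $\Gamma$ is finite. For connected $K$ this happens exactly when $H=G$ or $H=Q$.
\end{corollary}

A non-invertible operation need not permute the parent vacua \cite[Proposition~5.1]{Wang}. Corollary~\ref{cor:counts} shows that there is nevertheless a permutation action, on a set of which the parent vacua and the final vacua are different quotients.

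\subsection{The selection rule}

Proposition~\ref{prop:core} gives a necessary condition for a condensate to take part in a compatible datum. There is no other condition, provided further vacua may be added.

\begin{theorem}[Exact selection rule]\label{thm:selection}
A condensable algebra in $\cC$ is an orthogonal summand of the parent condensate of some compatible datum if and only if it centralizes $\cE_0$. A condensable algebra in $\cZ_j$ is an orthogonal summand of some transported condensate if and only if it centralizes $\cE_j$.
\end{theorem}

In particular, the phases that occur as final vacua are exactly the $(\cZ_j)_D^\loc$ with $D\in\cE_j'$ connected and condensable. The proof uses that $\Gamma$ is virtually free, so that all obstructions to equivariance vanish on a subgroup of finite index.

\section{Complete Higgs behavior}\label{sec:higgs}

\subsection{The least residual order}

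A connected condensable algebra is \emph{maximal} in a braided fusion category if it is not properly contained in another one in that category. Let $\fL$ be the set of isomorphism classes of maximal algebras in $\cN$. It is finite, nonempty, and permuted by $\Gamma$. By a \emph{vacuum at $v$} of a datum we mean the phase $(\cC_v)_D^\loc$, where $D$ is a connected component of $B$ if $v=0$ and of $L_j$ if $v=j$.

\begin{theorem}[Least residual order]\label{thm:floor}
All algebras in $\fL$ have the same dimension $\mu$. For each vertex $v$ there is a modular category $\cR_v$ with
\begin{equation}\label{eq:floor}
\sqrt{\FPdim(\cR_v)}=\frac{\sqrt{\FPdim(\cC_v)}}{|G_v|\,\mu}
\end{equation}
and the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every vacuum at $v$ of every compatible datum can be condensed further to $\cR_v$. Its total quantum dimension is therefore at least \eqref{eq:floor}, with equality only if it is braided equivalent to $\cR_v$.
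\item There is a compatible datum in which, for every $v$, every vacuum at $v$ is $\cR_v$.
\item $\cR_v\simeq\Vect$ if and only if $[\cC]=0$ and $\cE_v$ is Tannakian.
\end{enumerate}
If $\cN$ is modular, then $\cR_v$ is the Deligne product of the completely anisotropic representative of $[\cN]$ and the de-equivariantization of $\cE_v$ by $\Rep(G_v)$.
\end{theorem}

Hence $K$ admits a compatible condensation with only trivial final vacua if and only if $[\cC]=0$ and every $\cE_j$ is Tannakian. It remains to decide whether one vacuum is enough.

\subsection{Counting final vacua}

Call a datum \emph{optimal} if every final vacuum at $j$ is $\cR_j$, for all $j\in J$. For $\ell\in\fL$, let $G_\ell$ and $Q_{j,\ell}$ be its stabilizers in $G$ and $Q_j$. A subgroup $P\le G_\ell$ is \emph{admissible} for $\ell$ if
\begin{enumerate}[label=(\alph*)]
\item $\ell$ admits a $P$-equivariant algebra structure, and
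\item $P\cap gH_ig^{-1}=1$ for all $g\in G$ and $i\in I$.
\end{enumerate}
Condition (a) is the splitting of an extension of $P$ by the finite group $\Aut(\ell)$ \cite{BJLP}. Let $\Sigma_\ell$ be the additive semigroup generated by the indices $[G_\ell:P]$ of admissible subgroups. The trivial subgroup is admissible, so $|G_\ell|\in\Sigma_\ell$. For a $\Gamma$-orbit $O\subset\fL$ put
\[
M(O)=\bigl\{m\ge1:\ m\in\Sigma_\ell\text{ and }|Q_{j,\ell}|\text{ divides }m,\text{ for all }\ell\in O,\ j\in J\bigr\}.
\]
This set contains every common multiple of the orders $|G_v|$.

\begin{theorem}[Number of final vacua]\label{thm:count}
An integer is the number of final vacua of an optimal datum if and only if it is a nonempty sum of numbers
\begin{equation}\label{eq:count}
m\,|O|\sum_{j\in J}\frac1{|Q_j|},\qquad O\text{ a $\Gamma$-orbit in }\fL,\quad m\in M(O).
\end{equation}
\end{theorem}

The idea is that a datum is optimal exactly when each $\ell_x$ is maximal and each $Q_j$ acts freely on $X$. The groups $H_i$ then act freely as well, and matching across the walls reduces to comparing multiplicities.

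\subsection{Existence of complete Higgs condensations}

\begin{theorem}[Existence criterion]\label{thm:higgs}
A separable operation admits a compatible condensation of complete Higgs type if and only if the following hold.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item The gauged phase has one vacuum and $[\cC]=0$.
\item $\cE_\cZ$ is Tannakian. In this case $\cE_\cZ\simeq\Rep(Q)$, the category $\cN$ is modular, and $\fL$ is its set of Lagrangian algebras.
\item Some $Q$-orbit $O\subset\fL$ is stable under $\Gamma$.
\item Such an orbit can be chosen with $|Q|/|O|\in\Sigma_\ell$ for all $\ell\in O$.
\end{enumerate}
\end{theorem}

Although $\Gamma$ may be infinite, the test is finite: (H3) involves only the generators of $\Gamma$, and (H4) involves only subgroups of $G$.

\subsection{Operations with a transparent unit}

\begin{corollary}\label{cor:transparent}
Let $K$ be connected, and suppose that no nontrivial simple summand of $d_K$ centralizes $\cE_0$. Then $\Gamma=Q$, and $\cR_\cZ$ is attained with a single final vacuum. A complete Higgs condensation exists if and only if \eqref{eq:new} holds. If the unit is transparent, the hypothesis is satisfied and $\cE_\cZ=\langle a_K\rangle$.
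\end{corollary}

This contains \cite[Theorem~4.7]{Wang}, and it gives the best endpoint when that criterion fails. For example, \cite[Sec.~4.4]{Wang} shows that the operation from $\Vect$ to the doubled Ising theory, with $a_K=\One\oplus\psi\bar\psi\oplus\sigma\bar\sigma$, has no complete Higgs condensation. There $\langle a_K\rangle$ has dimension $8$ and centralizer $\langle\psi\bar\psi\rangle$, so $\cR_\cZ$ is the toric code.

\section{Examples}\label{sec:examples}

We first compute $\Gamma$ for walls between gauge theories. We then show that each of (H2), (H3), and (H4) can fail for a connected operation that satisfies \eqref{eq:old} and the preceding conditions of Theorem~\ref{thm:higgs}. The last example has a non-simple unit.

\subsection{Walls between gauge theories}

Let $H$ be a common subgroup of finite groups $G$ and $Q$, and assume that no nontrivial subgroup of $H$ is normal in both. Let $\cK$ be the category of bimodules in $\Vect_{G\times Q}$ over the group algebra of the diagonal copy $\Delta H$. Its center is the quantum double of $G\times Q$ \cite{Schauenburg}, so it defines a connected operation from $G$ gauge theory to $Q$ gauge theory.

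\begin{proposition}\label{prop:gauge}
For this operation $\cE_0=\Rep(G)$, $\cE_\cZ=\Rep(Q)$, $\cN=\Vect$, and $\Gamma=G*_HQ$. Compatible data are the nonempty finite $\Gamma$-sets. A complete Higgs condensation exists if and only if $G$ acts on a set of $|Q|$ points in such a way that $H$ acts freely.
\end{proposition}

\begin{proof}
A central object $V$ maps to the bimodule $V\otimes\mathbb C[\Delta H]$. Charges therefore map by restriction to the subcategory $\Rep(H)$ of bimodules supported on $\Delta H$. An anyon of either side with nontrivial flux maps to a bimodule supported outside $\Delta H$. Hence charges tunnel only into charges, and $\cE_0=\Rep(G/N_1)$ and $\cE_\cZ=\Rep(Q/N_2)$ for normal subgroups $N_1,N_2$.

By closedness, $N_2$ acts trivially on $\Ind_H^Q\Res_Hx$ for all $x\in\Rep(G/N_1)$. Taking $x=\One$ gives $N_2\subset H$, and taking $x$ faithful gives $N_2\subset N_1$. By symmetry $N_1=N_2$, so both are trivial. The categories of charges are their own centralizers, so $\cT_0=\Rep(G)$, $\cT_\cZ=\Rep(Q)$, and the edge category is $\Rep(H)$. Now apply Theorems~\ref{thm:class} and~\ref{thm:higgs} with $\fL=\{\One\}$.
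\end{proof}

For $(G,H,Q)=(\bZ_2,\bZ_2,S_3)$ we obtain the four transitive $S_3$-sets, and for $(\bZ_2,1,1)$ the two transitive $\bZ_2$-sets. These are the classifications in \cite[Theorem~5.2 and Proposition~5.4]{Wang}. For $(\bZ_2,1,\bZ_3)$ we obtain $\Gamma=\mathrm{PSL}_2(\bZ)$. Even between two toric codes, the choice $(\bZ_2,1,\bZ_2)$ gives the infinite dihedral group, and hence indecomposable data with arbitrarily many vacua.

\subsection{Three obstructions}

\subsubsection*{A fermion in the tunneling closure}

For a pure condensation $K=\Sigma d$ we have $\cK=\cC_d$, $\cZ=\cC_d^\loc$, and $a_K=\One$. Thus \eqref{eq:old} reduces to $[\cC]=0$. An anyon tunnels into a local module exactly when it is a summand of that module. Consequently $\cE_0=\langle d\rangle$, and $\cE_\cZ$ consists of the local modules whose underlying object lies in $\langle d\rangle$.

Take $\cC=SU(2)_6\boxtimes SU(2)_6^\rev$, with simple objects $[k]\boxtimes[l]$ for $0\le k,l\le6$. Let $d=\bigoplus_{k\text{ even}}[k]\boxtimes[k]$ be the diagonal algebra of the integer-spin subcategory \cite[Sec.~3.2]{DNO}. Then $\FPdim(\cZ)=4$. The square of $[2]\boxtimes[2]$ contains $[2]\boxtimes[0]$, so $\langle d\rangle$ contains $[6]\boxtimes[0]$. This invertible object has twist $-1$ and centralizes $d$, so its free module is a fermion $f\in\cE_\cZ$. Hence (H2) fails. Moreover $\cT_\cZ\subset\langle f\rangle'=\langle f\rangle$, so $\cR_\cZ=\cZ$: no compatible condensation removes any order from the gauged phase.

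\subsubsection*{Permuted Lagrangian algebras}

Let $\cC$ be the doubled Ising theory and $K=\Sigma(\One\oplus\psi\bar\psi)$. Then $\cZ$ is the toric code and $\cE_\cZ=\Vect$, so $\cN=\cZ$ and $Q=H=1$. On the parent side $\cT_0=\langle\psi\bar\psi\rangle'$ and $\Gamma=G=\bZ_2$. The simple object $\sigma\bar\sigma$ restricts to $e\oplus m$, so $\Gamma$ exchanges the two Lagrangian algebras $\One\oplus e$ and $\One\oplus m$. Condition (H2) holds and (H3) fails. All final order can be removed, but only with an even number of vacua.

\subsubsection*{A missing complement}

Take $H=Q=\bZ_2$ in Proposition~\ref{prop:gauge}. Then $\cZ$ is the toric code, $a_K=\One$, $\cE_\cZ=\Rep(\bZ_2)$, and (H1)--(H3) hold. Condition (H4) says that $H$ has a complement in $G$, which is true for $G=S_3$.

Now let $G=\mathbb F_{2^k}\rtimes\mathbb F_{2^k}^\times$ with $k\ge2$; the case $k=2$ is $A_4$. All involutions of $G$ are conjugate, so the admissible subgroups are those of odd order. Their indices are multiples of $2^k$, and $\mathbb F_{2^k}^\times$ has index exactly $2^k$. By Theorem~\ref{thm:count}, a final phase consisting of trivial vacua has at least $2^{k-1}$ of them, and this number occurs. The least number of trivial vacua is therefore unbounded while $[\cC]$, $\cZ$, $a_K$, and $\cE_\cZ$ are fixed. No criterion in terms of these four data can replace Theorem~\ref{thm:higgs}.

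\subsection{A non-simple unit}

Let $\cC$ be the toric code and $f=e\otimes m$. Let $\cK$ be the category of bimodules over the direct sum of the algebras $\One$ and $\One\oplus f$. It has one block and two corners. The corners are the trivial wall and the wall that exchanges $e$ and $m$ \cite{KK}. Each of them, taken alone, has a transparent unit and admits a complete Higgs condensation.

For the whole operation, the graph has two parallel edges and all its groups are trivial. Thus $\Gamma=\bZ$ acts on $\cN=\cC$ by exchanging $e$ and $m$, and (H3) fails. Existence cannot be decided corner by corner.

\section{Discussion}\label{sec:discussion}

For every separable operation, compatibility is ordinary equivariance for a group $\Gamma$ that is assembled from the transparent bosons among the transmitted anyons. This determines all compatible data, all phases that occur as final vacua, the least residual order, and whether a complete Higgs condensation exists.

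\paragraph{Fewer vacua.}
If one allows fewer final vacua than the minimum in Theorem~\ref{thm:count}, the residual order must increase somewhere. Theorem~\ref{thm:class} reduces this optimization to a finite search, because $|X|$ is bounded in terms of $r_{\mathrm{fin}}$ and the $|Q_j|$. We have no closed formula for its solution.

\paragraph{Symmetry categories and dynamics.}
Our results concern one operation $K$. They do not address compatibility with a whole fusion $2$-category of symmetries, which is also raised in \cite[Sec.~6]{Wang}. Nor do they decide whether a compatible condensation is realized by a continuous transition.

\appendix

\section{Proofs for Sections~\ref{sec:setting} and~\ref{sec:class}}\label{app:class}

\subsection{Matching}

The following rigidity statement is known for connected algebras; compare \cite{Reutter,CGGH}.

\begin{lemma}\label{lem:unitary}
Let $D,D'$ be dagger-Frobenius algebras with $mm^\dagger=\id$ in a unitary fusion category, each underlying a commutative algebra in the center. Every algebra isomorphism $f:D\to D'$ is unitary.
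\end{lemma}

\begin{proof}
Naturality of the half-braiding gives $m(p\otimes\id)=m(\id\otimes p)$ for all $p:\One\to D$. Thus $\Hom(\One,D)$ is the algebra of bimodule endomorphisms of $D$, a commutative $C^*$-algebra. Its minimal projections split $D$ orthogonally into connected algebras, and $f$ respects these splittings. We may therefore assume that $D$ and $D'$ are connected.

Then $f$ preserves the counit up to a nonzero scalar. The counit determines the coproduct $m^\dagger$, and rescaling one rescales the other inversely. Since $mm^\dagger=\id$ on both sides, the scalar is $1$. So $f$ preserves coproducts, and $h=f^\dagger f$ is a positive algebra automorphism. Its eigenspaces satisfy $D_sD_t\subset D_{st}$. As $D$ is a simple right module over itself, $D_sD=D$ for every eigenvalue $s$. The finite spectrum of $h$ is thus contained in its own multiple by $s$, which forces $s=1$.
\end{proof}

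\begin{lemma}\label{lem:braiding}
Let $\cA$ be a fusion category with $Z(\cA)\simeq\cB_1\boxtimes\cB_2^\rev$, and let $F_k:\cB_k\to\cA$ be the two forgetful functors. Suppose that the images of fusion subcategories $\cS_k\subset\cB_k$ generate the same fusion subcategory $\cU\subset\cA$. Then $\cU$ has a braiding for which both functors $\cS_k\to\cU$ are braided.
\end{lemma}

\begin{proof}
Let $\beta$ and $\gamma$ be the half-braidings of the two factors. They centralize each other, so $\beta_{X,F_2Y}=\gamma_{Y,F_1X}^{-1}$. The left side is natural for all morphisms of $\cA$ between objects $F_2Y$, and the right side for all morphisms between objects $F_1X$. Every object of $\cU$ is a retract of an object of either kind. The common value therefore extends uniquely to a natural isomorphism $c_{U,V}$ on $\cU$, and
\[
c_{F_1X,V}=\beta_{X,V},\qquad c_{U,F_2Y}=\gamma_{Y,U}^{-1}.
\]
Each formula gives one hexagon identity. The first shows that $F_1$ is braided. The second shows that $F_2$ is braided for the reverse of the braiding of $\cB_2^\rev$.
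\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:matching}]
(i) Given $(B,\tau)$, the pair $L=(\iota(B),\tau)$ is an algebra in $Z(\cK)$ that centralizes $\cC$, so it lies in $\bigoplus_j\cZ_j^\rev$. The last condition of Definition~\ref{def:compatible} gives
\begin{equation}\label{eq:neutral}
\tau_{\iota(c)}=\iota(c_{c,B}^{-1}),
\end{equation}
and hence $L$ is commutative. Since $\tau$ is unitary, the section $\iota(m^\dagger)$ is central, so $L$ is separable. Each $L_j$ is nonzero because each $\iota_i(B)$ is nonzero.

Conversely, take an algebra in $\cP$ with condensable components and choose normalized representatives. Both $q(L)$ and $\iota(B)$ are diagonal, so the $\xi_i$ combine to an algebra isomorphism $\xi:q(L)\to\iota(B)$. It is unitary by Lemma~\ref{lem:unitary}. Then $\tau_X=(\id\otimes\xi)\gamma_{L,X}(\xi^{-1}\otimes\id)$ satisfies Definition~\ref{def:compatible}. A morphism $f:B\to B'$ intertwines $\tau$ and $\tau'$ exactly when $\xi'^{-1}\iota(f)\xi$ is central, that is, comes from a unique morphism $L\to L'$. Algebra isomorphisms are unitary by Lemma~\ref{lem:unitary}, so the two groupoids are equivalent.

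(ii) For a condensable algebra $L$ in the center of a multifusion category $\cK$, the category $\cW$ of modules over its underlying algebra is multifusion. Schauenburg's theorem \cite[Corollary~4.5]{Schauenburg} states that
\begin{equation}\label{eq:schauenburg}
Z(\cW)\simeq Z(\cK)_L^\loc ,
\end{equation}
compatibly with the forgetful functors to $\cW$. In our case the right side is $\bigoplus_j\cC\boxtimes((\cZ_j)^\loc_{L_j})^\rev$. The resulting central action of $\cC$ makes $\cW$ a rigid algebra $T$ in $\Sigma\cC$. The bimodule endomorphisms of $T$ form the centralizer of this action, which is finite semisimple. Hence $T$ is separable \cite[Lemma~2.1.4 and Theorem~3.1.6]{Decoppet} and has the stated anyons.

The free-module functor $\cK\to\cW$ is monoidal and commutes with the central actions. By \eqref{eq:neutral}, the same holds for the functor $\cC_B\to\cW$ induced by $\iota$. These are the two algebra maps. The equivalences $R\otimes_RT\simeq T$ for $R=K,\Sigma B$ identify both composite walls with $X\mapsto X\otimes T$.
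\end{proof}

\subsection{Transmission}

\begin{proof}[Proof of Lemma~\ref{lem:transmission}]
We may assume that $X=x$ is simple. Write $W=W^i$, $F_v=F_{i,v}$, $F_w=F_{i,w}$, and $d_y=\FPdim(y)$. For a fusion subcategory $\cD$, let $\rho_\cD$ be the vector with entry $d_y$ for $y\in\Irr\cD$ and zero elsewhere. We compute $\varphi=W\rho_{\cS'}$ in two ways.

Let $\cU$ be generated by $F_w(\cS')$. A dominant tensor functor sends the regular element to a positive multiple of the regular element \cite[Proposition~8.8]{ENO}. So, for a constant $c>0$,
\[
\varphi(x)=c\sum_{U\in\Irr\cU}d_U\dim\Hom(F_v(x),U).
\]
The sum is the dimension of the part of $F_v(x)$ that lies in $\cU$. Thus $\varphi(x)=d_x\varphi(\One)$ if and only if $F_v(x)\in\cU$.

Let $S^v,S^w$ be the unitary $S$-matrices. They satisfy $S^vW=WS^w$ \cite{LWW}, \cite[Theorem~3.3]{Kawahigashi}, and $\rho_{\cS'}$ is a positive multiple of $S^w\rho_\cS$ \cite[Sec.~2]{Mueger}. So, for a constant $c'>0$,
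\[
\varphi(x)=c'\sum_{z\in\Irr\cC_v}S^v_{xz}\,(W\rho_\cS)_z .
\]
The vector $W\rho_\cS$ is nonnegative, and its support is the set of simple objects that tunnel through $i$ into $\cS$. Moreover $\operatorname{Re}S^v_{xz}\le d_xS^v_{\One z}$, with equality exactly when $x$ centralizes $z$ \cite[Sec.~2]{Mueger}. Thus $\varphi(x)=d_x\varphi(\One)$ if and only if $x$ centralizes this support.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
Given an object of $\cP$, put $\cS_v=\langle X_v\rangle'$, so that $\cS_v'=\langle X_v\rangle$. Along each edge we have $F_{i,v}(X_v)\simeq F_{i,w}(X_w)$. By Lemma~\ref{lem:transmission}, $X_v$ centralizes every simple object that tunnels into $\cS_w$. The family $(\cS_v)$ is therefore closed. It contains $(\cE_v)$, and so $X_v\in\cE_v'$.

Next, an object of $\cT_v$ centralizes $\cE_v$, which contains every simple object that tunnels into $\cE_w$. By Lemma~\ref{lem:transmission}, its image lies in the subcategory generated by $F_{i,w}(\cT_w)$. Exchanging $v$ and $w$ gives the other inclusion. The braiding comes from Lemma~\ref{lem:braiding}.
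\end{proof}

\subsection{The classification}

By Deligne's theorem \cite{Deligne} and (C3), every braided fusion category has the form $\cN_1^{G}$, where $\Rep(G)$ is the maximal Tannakian subcategory of its M\"uger center and $\cN_1$ has M\"uger center $\Vect$ or $\sVect$.

\begin{lemma}\label{lem:dominant}
Let finite groups $G,H$ act on braided fusion categories $\cN_1,\cN_2$ whose M\"uger centers are $\Vect$ or $\sVect$. Let $F:\cN_1^G\to\cN_2^H$ be a dominant braided functor. Then $F$ is isomorphic to restriction along an injection $H\to G$, followed by the equivariantization of an $H$-equivariant braided equivalence $\cN_1\to\cN_2$.
\end{lemma}

\begin{proof}
First let $P$ be any finite group acting on $\cN_k$. The forgetful functor $\cN_k^P\to\cN_k$ is braided and dominant. It maps a Tannakian subcategory of the M\"uger center to a Tannakian subcategory of $\Vect$ or $\sVect$, hence to $\Vect$. So $\Rep(P)$ is the maximal Tannakian subcategory of the M\"uger center of $\cN_k^P$.

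Put $D=F^R(\One)$, with counit $\varepsilon:F(D)\to\One$. Adjunction and the projection formula show that the map
\[
\Hom(X\otimes D,X\otimes D)\to\Hom(FX\otimes FD,FX),\qquad f\mapsto(\id\otimes\varepsilon)F(f),
\]
is bijective. By naturality of the braiding, the monodromy and the identity have the same image. Hence $D$ lies in the M\"uger center. A commutative separable superalgebra has no odd part, so $D\in\Rep(G)$. Being connected, it is $\Fun(G/H_1)$ for a subgroup $H_1$.

The restriction functor $\cN_1^G\to\cN_1^{H_1}$ is dominant and has the same algebra $D$. By (C1), $F\simeq\Phi\circ\Res$ for a tensor equivalence $\Phi:\cN_1^{H_1}\to\cN_2^H$. It is braided because $F$ and $\Res$ are braided and dominant. By the first paragraph, $\Phi$ restricts to a braided equivalence $\Rep(H_1)\to\Rep(H)$, which is induced by a group isomorphism $H\simeq H_1$. Thus $\Phi$ is an equivalence over $\Rep(H)$, and (C3) shows that it comes from an $H$-equivariant equivalence.
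\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
(i) By Proposition~\ref{prop:core}, $\cP$ is the pseudo-limit of the diagram of functors $\cT_v\to\cT_i$. Write $\cT_v=\cN_v^{G_v}$ and $\cT_i=\cN_i^{H_i}$ as above.

A local system of braided categories on a space is a pseudofunctor from its fundamental $2$-groupoid to braided categories, braided equivalences, and monoidal natural isomorphisms. Its category of sections is the pseudo-limit of this pseudofunctor. A local system on a classifying space $\mathrm BP$ is a categorical action of $P$, and its sections are the equivariant objects. We thus have local systems $\cN_v$ on $\mathrm BG_v$ and $\cN_i$ on $\mathrm BH_i$. For each end $v$ of $i$, Lemma~\ref{lem:dominant} gives an injection $H_i\to G_v$ and an equivalence from the pullback of $\cN_v$ to $\cN_i$. On sections it induces the functor $\cT_v\to\cT_i$.

Form a space $Y$ by attaching a cylinder $\mathrm BH_i\times[0,1]$ to the spaces $\mathrm BG_v$ for every edge. The equivalences glue the local systems to a local system on $Y$. A section over $Y$ is a family of sections over the $\mathrm BG_v$ with an isomorphism over each $\mathrm BH_i$, so the category of sections is $\cP$. All the maps $H_i\to G_v$ are injective, so $Y$ is aspherical with fundamental group $\Gamma$ \cite[Theorem~1B.11]{Hatcher}. The local system is therefore an action of $\Gamma$ on its fiber $\cN=\cN_0$, and $\cP\simeq\cN^\Gamma$. Restricting sections to the pieces of $Y$ is restricting to the corresponding subgroups.

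(ii) For a finite group $P$, an algebra in $\cN^P$ is separable if and only if its underlying algebra is, since a splitting of the multiplication can be averaged over $P$. Now combine (i) with Proposition~\ref{prop:matching}(i).

(iii) The group $\Gamma$ permutes the set $X$ of primitive idempotents of the underlying algebra. The orbits give the unique decomposition into indecomposable summands. If the action is transitive, choose $x\in X$. Its stabilizer $\Lambda$ acts equivariantly on $\ell_x$, and the algebra is induced from $\ell_x$. Changing $x$ conjugates the triple $(\Lambda,\ell_x,u)$. Conversely, every such triple induces an indecomposable algebra from which it is recovered in this way.
\end{proof}

The last argument also shows that every connected condensable algebra in $\cN^{G_v}$ has the form $\Ind_P^{G_v}(\ell,u)$ with $\ell$ connected.

\begin{proof}[Proof of Corollary~\ref{cor:counts}]
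For a subgroup $P\le\Gamma$, the morphisms from $\One$ to the datum in $\cN^P$ are the $P$-invariant functions on $X$. Take $P=G,Q_j,\Gamma,H_i$. If $\Gamma$ is finite, (C4) leaves finitely many triples $(\Lambda,\ell,u)$. If it is infinite, it is virtually free of positive rank and has subgroups of arbitrarily large finite index; take $\ell=\One$. Finally, an amalgamated product of finite groups is infinite exactly when the amalgamated subgroup is proper in both factors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:selection}]
Necessity is Proposition~\ref{prop:core}. For sufficiency we may treat one connected algebra $D=\Ind_P^{G_v}(\ell,u)$ in $\cT_v$ and then take orthogonal sums.

Let $\Gamma_\ell$ be the stabilizer of the isomorphism class of $\ell$. As in \cite{BJLP}, the pairs $(g,\phi)$ with $\phi:g(\ell)\to\ell$ an algebra isomorphism form a group $\widetilde\Gamma$, with an exact sequence
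\[
1\to\Aut(\ell)\to\widetilde\Gamma\to\Gamma_\ell\to1 .
\]
An equivariant structure for a subgroup of $\Gamma_\ell$ is a lift of that subgroup to $\widetilde\Gamma$. Let $\widetilde P$ be the lift given by $u$. By (C4), $\Gamma_\ell$ has finite index in $\Gamma$ and $\Aut(\ell)$ is finite. Choose a free subgroup of finite index in $\Gamma_\ell$. It lifts to $\widetilde\Gamma$, and the normal core $\Phi$ of the lift is torsion-free and of finite index.

Put $\widetilde\Lambda=\Phi\widetilde P$, and let $\widetilde G$ be the preimage of $G_v\cap\Gamma_\ell$. The group $\widetilde G$ is finite, so it meets $\Phi$ trivially, and it contains $\widetilde P$. Hence $\widetilde\Lambda\cap\widetilde G=\widetilde P$, and in particular $\widetilde\Lambda\cap\Aut(\ell)=1$. So $\widetilde\Lambda$ is an equivariant structure $u'$ for a finite-index subgroup $\Lambda\le\Gamma$, with $\Lambda\cap G_v=P$ and $u'|_P=u$. In the restriction of $\Ind_\Lambda^\Gamma(\ell,u')$ to $G_v$, the orbit of the trivial coset is the summand $D$.
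\end{proof}

\section{Proofs for Section~\ref{sec:higgs}}\label{app:higgs}

\subsection{The least residual order}

\begin{lemma}\label{lem:maximal}
Let $\cT$ be a fusion subcategory of a modular category $\cB$, and let $D_1,D_2$ be maximal algebras in $\cT$. Then $\cB_{D_1}^\loc$ and $\cB_{D_2}^\loc$ are braided equivalent.
\end{lemma}

\begin{proof}
Put $\cB_k=\cB_{D_k}^\loc$. The algebra $D_1\boxtimes D_2$ is condensable in $\cB\boxtimes\cB^\rev\simeq Z(\cB)$, with underlying algebra $D_1\otimes D_2$. By \eqref{eq:schauenburg}, its module category $\cW$ in $\cB$ has center $\cB_1\boxtimes\cB_2^\rev$, so it is indecomposable. Choose a corner $\cA$ of $\cW$. It has the same center, and we obtain tensor functors $F_k:\cB_k\to\cA$. As objects of $\cB$, the unit $\One_\cA$ is a summand of $D_1\otimes D_2$, and $F_1(M)$ is a summand of $M\otimes D_2$.

Let $M$ be a simple summand of the connected condensable algebra $F_1^R(\One_\cA)\in\cB_1$. Then $\Hom_\cB(M\otimes D_2,\One_\cA)\ne0$, so the object $M$ contains a simple $X\in\cT$. As a simple module, $M$ is a quotient of $X\otimes D_1$, and so it lies in $\cT$. By (C2), $F_1^R(\One_\cA)$ is a connected condensable algebra in $\cT$ containing $D_1$. By maximality it equals $D_1$. Thus $F_1$ is fully faithful by (C1), and the same argument applies to $F_2$.

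Since $\FPdim(\cA)^2=\FPdim(\cB_1)\FPdim(\cB_2)$, both embeddings are equivalences. Lemma~\ref{lem:braiding} shows that $F_2^{-1}F_1$ is braided.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:floor}]
We first show that the maximal algebras in $\cT_v=\cN^{G_v}$ are the $\Ind_1^{G_v}\ell$ with $\ell\in\fL$. We have $\Ind_P^{G_v}(\ell,u)\subset\Ind_1^{G_v}\ell$, and the inclusion is proper if $P\neq1$. An inclusion $\ell\subset\ell'$ induces an inclusion of induced algebras. So a maximal algebra has the stated form. Conversely, a connected condensable algebra containing $\Ind_1^{G_v}\ell$ contains $\Fun(G_v)$. By (C2) and (C3) it corresponds to a connected condensable algebra in $\cN$ containing $\ell$, and this equals $\ell$ if $\ell\in\fL$.

Define $\cR_v=(\cC_v)_D^\loc$ for a maximal $D\in\cT_v$. By Lemma~\ref{lem:maximal} it does not depend on $D$. Since $\FPdim(\Ind_1^{G_v}\ell)=|G_v|\FPdim(\ell)$, all $\ell\in\fL$ have the same dimension, and (C2) gives \eqref{eq:floor}.

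(i) Every component $D$ of a datum at $v$ lies in $\cT_v$, so it is contained in a maximal algebra. By (C2), $(\cC_v)_D^\loc$ condenses further to $\cR_v$, and the two dimensions agree exactly when $D$ is maximal. We record the consequence: \emph{all vacua at $v$ are $\cR_v$ if and only if every $\ell_x$ is maximal and $G_v$ acts freely on $X$.}

(ii) Use the construction in Section~\ref{app:count} with $m$ a common multiple of the $|G_v|$ and with all $P_k$ trivial. Every $G_v$ then acts freely. That construction does not use (ii).

(iii) Suppose $\cR_v\simeq\Vect$. Then $\cT_v$ contains a Lagrangian algebra $D$ of $\cC_v$, so $[\cC]=[\cC_v]=0$ by \eqref{eq:center}. The category $\cE_v$ centralizes $D$, so the free-module functor is a braided functor $\cE_v\to(\cC_v)_D^\loc\simeq\Vect$. Hence $\cE_v$ is Tannakian.

Conversely, if $\cE_v$ is Tannakian, it is the M\"uger center of $\cT_v=\cE_v'$, and so $\cE_v=\Rep(G_v)$. By (C3), $\cN\simeq(\cC_v)^\loc_{\Fun(G_v)}$. This category is modular, with Witt class $[\cC]$ and dimension $\FPdim(\cC_v)/|G_v|^2$. If $[\cC]=0$, it has a Lagrangian algebra, so $\mu=\sqrt{\FPdim(\cN)}$ and \eqref{eq:floor} equals $1$.

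For the last assertion, (C3) shows that $\cN$ and the de-equivariantization of $\cE_v$ are mutual centralizers in $(\cC_v)^\loc_{\Fun(G_v)}$. If $\cN$ is modular, this category is their Deligne product \cite{Mueger}. Condensing a maximal algebra of $\cN$ replaces the first factor by its completely anisotropic representative \cite[Theorem~5.13]{DMNO}.
\end{proof}

\subsection{Counting and existence}\label{app:count}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Take an optimal datum. Every $\ell_x$ is maximal and every $Q_j$ acts freely on $X$. The map $X\to\fL$, $x\mapsto[\ell_x]$, is $\Gamma$-equivariant. Splitting the datum into summands, we may assume that its image is one orbit $O$. All fibers $X_\ell$ then have the same size $m$, and $r_{\mathrm{fin}}$ is given by \eqref{eq:count}.

The group $Q_{j,\ell}$ acts freely on $X_\ell$, so its order divides $m$. Each $H_i$ is conjugate in $\Gamma$ to a subgroup of $Q_{j(i)}$, so it acts freely on $X$, as do all its conjugates. Hence the stabilizer in $G$ of a point $x\in X_\ell$ satisfies (b). It also acts equivariantly on $\ell_x$, so it is admissible. Decomposing $X_\ell$ into $G_\ell$-orbits gives $m\in\Sigma_\ell$. Thus $m\in M(O)$.

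Conversely, let $m\in M(O)$. For a representative $\ell$ of each $G$-orbit in $O$, write $m=\sum_k[G_\ell:P_k]$ with $P_k$ admissible, and choose equivariant structures $u_k$. Put
\[
B=\bigoplus_{\ell\in G\backslash O}\ \bigoplus_k\Ind_{P_k}^G(\ell,u_k),
\qquad
L_j=\bigoplus_{\ell\in Q_j\backslash O}\bigl(\Ind_1^{Q_j}\ell\bigr)^{\oplus m/|Q_{j,\ell}|}.
\]
The underlying algebra in $\cN$ of each of these consists of $m$ copies of every member of $O$. This description is invariant under $\Gamma$, and in particular under the elements $t_i$.

Consider the images of $B$ and $L_{j(i)}$ in $\cT_i=\cN^{H_i}$. The group $H_i$ acts freely on the components of the first by (b), and on those of the second by construction. Each image is therefore a sum of algebras $\Ind_1^{H_i}\ell$. Such an algebra depends only on the $H_i$-orbit of the class of $\ell$, and it occurs $m/|(H_i)_\ell|$ times in both images. So the images are isomorphic. Choosing an isomorphism $\xi_i$ for every edge gives a compatible datum by Proposition~\ref{prop:matching}. It is optimal and has \eqref{eq:count} final vacua. Orthogonal sums of such data realize all sums.
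\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higgs}]
Every datum has $r_{\mathrm{fin}}\ge|J|$, so $|J|=1$ is necessary. Given this, a complete Higgs datum exists exactly when $\cR_\cZ\simeq\Vect$ and some optimal datum has one final vacuum. By Theorem~\ref{thm:floor}(iii) and its proof, the first requirement gives the rest of (H1) and (H2).

By Theorem~\ref{thm:count}, the second requirement says that $m|O|=|Q|$ for some $\Gamma$-orbit $O$ and some $m\in M(O)$. For $\ell\in O$ we have $m\ge|Q_\ell|$ and $|O|\ge|Q|/|Q_\ell|$. So the equation holds exactly when $O$ is a single $Q$-orbit and $m=|Q_\ell|=|Q|/|O|$. For such an orbit, $m\in M(O)$ is condition (H4).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:transparent}]
The algebra $\Fun(G/H)$ associated with the restriction of $\iota$ to $\cT_0$ is the part of $d_K$ that lies in $\cT_0$. By hypothesis it is trivial. Hence $G=H\le Q$ and $\Gamma=Q$. For any $Q$-orbit $O$ and any $\ell\in O$, the number $|Q_\ell|$ is a multiple of $|G_\ell|\in\Sigma_\ell$. So $|Q_\ell|\in M(O)$, and Theorem~\ref{thm:count} gives an optimal datum with one final vacuum. Theorem~\ref{thm:floor}(iii) then gives \eqref{eq:new}.

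Now let $d_K=\One$, so that the hypothesis holds trivially and $\iota$ is fully faithful. The summands of $a_K$ tunnel into $\One$, so $\langle a_K\rangle\subset\cE_\cZ$. Let $\cS\subset\cC$ consist of the objects $X$ such that $\iota(X)$ lies in the subcategory generated by $q(\langle a_K\rangle)$. If a simple $x$ tunnels into $\langle a_K\rangle$, then the simple object $\iota(x)$ lies in that subcategory, so $x\in\cS$. If a simple $y$ tunnels into $\cS$, then $q(y)$ shares a summand with $q(y')$ for some $y'\in\langle a_K\rangle$. So $y$ is a summand of $q^Rq(y')\simeq y'\otimes a_K$. The pair $(\cS,\langle a_K\rangle)$ is therefore closed, and $\cE_\cZ=\langle a_K\rangle$.
\end{proof}

\end{document}
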